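\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{\mathbb Z}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Restricted sumsets in finite abelian groups]{A short proof of the restricted sumset bound in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a non-empty subset of a non-trivial finite abelian group $G$, and let $p(G)$ be the smallest prime factor of $|G|$. Du and Pan proved that the sums of $k$ distinct elements of $A$ take at least
$$
\min\{p(G),\,k|A|-k^2+1\}
$$
values. We give a short proof by applying the polynomial method to the image of $A$ in a group of prime order, counted with multiplicity. The argument does not assume the theorem for groups of prime order.
\end{abstract}
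\maketitle

\section{Introduction}

Let $G$ be a finite abelian group with $|G|>1$. Write $p(G)$ for the smallest prime factor of $|G|$, and $\Z_q$ for the field of residues modulo a prime $q$. For non-empty $X,Y\subseteq G$, Kneser's theorem (see \cite[Theorem 5.5]{TV06}) shows that the sumset $X+Y=\{x+y:\,x\in X,\ y\in Y\}$ either has at least $|X|+|Y|-1$ elements or is a union of cosets of a non-trivial subgroup. In the second case it has at least $p(G)$ elements. Iterating gives the Cauchy--Davenport inequality for $G$:
\begin{equation}\label{CD}
|X_1+\cdots+X_m|\geq\min\bigg\{p(G),\,1+\sum_{j=1}^m(|X_j|-1)\bigg\}
\end{equation}
whenever $X_1,\ldots,X_m\subseteq G$ are non-empty.

Now require the summands to be distinct. For $A\subseteq G$ and $k\geq 0$, let $k^\wedge A$ be the set of all sums of $k$ distinct elements of $A$, with the convention $0^\wedge A=\{0\}$. Dias da Silva and Hamidoune \cite{DH94} used exterior algebra to show that
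\begin{equation}\label{DH}
|k^\wedge A|\geq\min\{q,\,k|A|-k^2+1\}\qquad\text{for }A\subseteq\Z_q.
\end{equation}
The case $k=2$ had been conjectured by Erd\H os and Heilbronn. Alon, Nathanson and Ruzsa \cite{ANR96} then obtained (\ref{DH}) by the polynomial method, and K\'arolyi \cite{Ka03,Ka04} carried the case $k=2$ over to all finite abelian groups. The extension for every $k$ is due to Du and Pan \cite{DP24}.

\begin{theorem}[Du and Pan]\label{mainT}
Let $A$ be a non-empty subset of a finite abelian group $G$ with $|G|>1$. Then, for every integer $k\geq 0$,
\begin{equation}\label{main}
|k^\wedge A|\geq\min\{p(G),\,k|A|-k^2+1\}.
\end{equation}
\end{theorem}

The proof in \cite{DP24}, which is the only earlier one we know, takes (\ref{DH}) and K\'arolyi's theorem as inputs. It splits $A$ along the cosets of a subgroup of prime index and bounds the parts of $k^\wedge A$ in various cosets by induction and (\ref{CD}). Most of the work goes into choosing those cosets and adding up their contributions, with separate constructions according to whether $A$ meets more than $k$ cosets or at most $k$.

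The aim of this note is to remove that work. We keep the splitting and the bound within a single coset. We then form the polynomial of Alon, Nathanson and Ruzsa over the quotient, with one linear factor for each element of $k^\wedge A$. The bound within a coset becomes a bound on an order of vanishing, and this gives the theorem at once. No cosets have to be chosen and no contributions added. The only additive result we quote is (\ref{CD}); in particular, (\ref{DH}) and K\'arolyi's theorem are reproved along the way.

The tools are not new. Lemma \ref{NSS} below is the Nullstellensatz for multisets of K\'os and R\'onyai \cite[Theorem 6]{KR12}, who deduced from it a Cauchy--Davenport theorem for multisets by counting orders of vanishing. K\'os, M\'esz\'aros and R\'onyai \cite[Section 5]{KMR11} suggested passing to a quotient of prime order and allowing repeated elements, as an approach to Snevily's conjecture. Lemma \ref{coef} comes from the coefficient formula in \cite{ANR96}. Repeated elements are also implicit in \cite{DH94}, where the underlying theorem on linear operators allows repeated eigenvalues. What we add is the comparison of (\ref{upper}) with (\ref{lower}) below, which makes these tools fit the induction exactly.

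\section{The proof of Theorem \ref{mainT}}

We begin with the two known lemmas and include their proofs. The first proof is a condensed form of the interpolation argument in \cite{KMR11}. We abbreviate $x_1^{c_1}\cdots x_k^{c_k}$ to $x^c$, and say that a monomial \emph{occurs} in a polynomial if its coefficient is non-zero.

\begin{lemma}\label{NSS}
Let $q$ be a prime, and let $n_v$ $(v\in\Z_q)$ be non-negative integers with sum $n$. Suppose that $x^c$ occurs in $F\in\Z_q[x_1,\ldots,x_k]$, where $c_1+\cdots+c_k=\deg F$ and every $c_i<n$. Then there are $u_1,\ldots,u_k\in\Z_q$ and integers $0\leq e_i<n_{u_i}$ such that $y^e$ occurs in $F(u_1+y_1,\ldots,u_k+y_k)$.
\end{lemma}

\begin{proof}
Put $P(t)=\prod_v(t-v)^{n_v}$. For $g\in\Z_q[t]$, let $\lambda_i(g)$ be the coefficient of $t^{c_i}$ in the remainder of $g$ modulo $P$. For $v\in\Z_q$ and $0\leq r<n_v$, let $\tau_{v,r}(g)$ be the coefficient of $y^r$ in $g(v+y)$. If all $\tau_{v,r}(g)$ vanish, then $P$ divides $g$, and so $\lambda_i(g)=0$. Hence the linear functional $\lambda_i$ is a linear combination of the $\tau_{v,r}$.

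Apply $\lambda_i$ to $F$ in the variable $x_i$, for $i=1,\ldots,k$. The result is a linear combination of the coefficients named in the conclusion. On the other hand, $x^c$ is sent to $1$, while every other monomial $x^d$ of $F$ has some $d_i<c_i<n$ and is sent to $0$. So the result is non-zero.
\end{proof}

Write $\Delta(x)=\prod_{1\leq i<j\leq k}(x_j-x_i)=\det(x_i^{j-1})_{1\leq i,j\leq k}$.

\begin{lemma}\label{coef}
Let $0\leq c_1<\cdots<c_k$ be integers with sum $M+\binom k2$. Then the coefficient of $x^c$ in $(x_1+\cdots+x_k)^M\Delta(x)\in\Z[x_1,\ldots,x_k]$ divides $M!$.
\end{lemma}

\begin{proof}
Set $1/r!=0$ for $r<0$. By the multinomial theorem, the coefficient is
$$
M!\,\det\bigg(\frac{1}{(c_i-j+1)!}\bigg)_{1\leq i,j\leq k}
=\frac{M!\,\Delta(c)}{c_1!\cdots c_k!}
=M!\bigg/\prod_{j=1}^k\frac{c_j!}{\prod_{i<j}(c_j-c_i)}.
$$
The first equality holds because $c_i!/(c_i-j+1)!$ is the value at $c_i$ of a monic polynomial of degree $j-1$ that does not depend on $i$. Each factor of the last product is an integer, since the numbers $c_j-c_i$ with $i<j$ are distinct members of $\{1,\ldots,c_j\}$.
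\end{proof}

\begin{proof}[Proof of Theorem \ref{mainT}]
Fix $G$ and put $p=p(G)$. We use induction on $n=|A|$, for all $k$ at once, and allow $A$ to be empty. The bound is trivial if $k=0$ or $k\geq n$. So let $1\leq k<n$, put $M=|k^\wedge A|$, and suppose that (\ref{main}) fails:
$$
M<p\qquad\text{and}\qquad M\leq k(n-k).
$$
Exchanging one summand changes a sum, so $M\geq 2$.

After a translation we may assume that $0\in A$. The subgroup $\langle A\rangle$ generated by $A$ is non-trivial, so there is a surjective homomorphism $\varphi:\langle A\rangle\to\Z_q$ for some prime $q\geq p$. Note that $q>M\geq2$. For $v\in\Z_q$, let
$$
A_v=\{a\in A:\,\varphi(a)=v\},\qquad n_v=|A_v|.
$$
Since $\varphi$ vanishes at $0$ but not on all of $A$, every $n_v$ is less than $n$.

Consider the polynomial
$$
F(x_1,\ldots,x_k)=\Delta(x)\prod_{s\in k^\wedge A}\big(x_1+\cdots+x_k-\varphi(s)\big)
$$
over $\Z_q$. Its homogeneous part of highest degree is $(x_1+\cdots+x_k)^M\Delta(x)$. Since $M\leq k(n-k)$, there are integers $0\leq c_1<\cdots<c_k<n$ with sum $M+\binom k2$; for example, take $c_i=i-1+\lfloor(M+i-1)/k\rfloor$. As $q\nmid M!$, Lemma \ref{coef} shows that $x^c$ occurs in $F$. Lemma \ref{NSS} now gives $u_1,\ldots,u_k\in\Z_q$ and integers $0\leq e_i<n_{u_i}$ such that $y^e$ occurs in
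$$
F(u+y):=F(u_1+y_1,\ldots,u_k+y_k).
$$
Let $k_v$ be the number of indices $i$ with $u_i=v$. We estimate the degree of $y^e$ in two ways.

If $i\neq j$ and $u_i=u_j$, then interchanging $y_i$ and $y_j$ changes the sign of $F(u+y)$. Since $q$ is odd, this forces $e_i\neq e_j$. So for each $v$, the $k_v$ exponents $e_i$ with $u_i=v$ are distinct members of $\{0,\ldots,n_v-1\}$. Therefore $k_v\leq n_v$, and these exponents add up to at most $(n_v-1)+\cdots+(n_v-k_v)$. Summing over $v$, we get
\begin{equation}\label{upper}
e_1+\cdots+e_k\leq\sum_{v}k_v(n_v-k_v)+\sum_{v}\binom{k_v}{2}.
\end{equation}

On the other hand, the sets $A_v$ are disjoint, so the sumset
$$
S=\sum_{v\in\Z_q}{k_v}^\wedge A_v
$$
lies in $k^\wedge A$, and $\varphi(s)=u_1+\cdots+u_k$ for every $s\in S$. Each summand ${k_v}^\wedge A_v$ is non-empty, because $k_v\leq n_v$. The induction hypothesis and (\ref{CD}) give $|S|\geq\min\{p,\,1+\sum_vk_v(n_v-k_v)\}$. Since $|S|\leq M<p$, it follows that $|S|>\sum_vk_v(n_v-k_v)$. Now every $s\in S$ contributes a factor $y_1+\cdots+y_k$ to $F(u+y)$, and every pair $i<j$ with $u_i=u_j$ contributes a factor $y_j-y_i$. As $y^e$ occurs in $F(u+y)$, we conclude that
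\begin{equation}\label{lower}
e_1+\cdots+e_k\geq|S|+\sum_{v}\binom{k_v}{2}>\sum_{v}k_v(n_v-k_v)+\sum_{v}\binom{k_v}{2}.
\end{equation}
This contradicts (\ref{upper}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANR96} N. Alon, M. B. Nathanson and I. Z. Ruzsa, \emph{The polynomial method and restricted sums of congruence classes}, J. Number Theory \textbf{56} (1996), 404--417.

\bibitem{DH94} J. A. Dias da Silva and Y. O. Hamidoune, \emph{Cyclic spaces for Grassmann derivatives and additive theory}, Bull. London Math. Soc. \textbf{26} (1994), 140--146.

\bibitem{DP24} S. Du and H. Pan, \emph{The restricted sumsets in finite abelian groups}, arXiv:2403.03549 (2024).

\bibitem{Ka03} Gy. K\'arolyi, \emph{On restricted set addition in abelian groups}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{46} (2003), 47--54.

\bibitem{Ka04} Gy. K\'arolyi, \emph{The Erd\H os--Heilbronn problem in abelian groups}, Israel J. Math. \textbf{139} (2004), 349--359.

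\bibitem{KMR11} G. K\'os, T. M\'esz\'aros and L. R\'onyai, \emph{Some extensions of Alon's Nullstellensatz}, Publ. Math. Debrecen \textbf{79} (2011), 507--519; arXiv:1103.4768.

\bibitem{KR12} G. K\'os and L. R\'onyai, \emph{Alon's Nullstellensatz for multisets}, Combinatorica \textbf{32} (2012), 589--605; arXiv:1008.2901.

\bibitem{TV06} T. Tao and V. H. Vu, \emph{Additive Combinatorics}, Cambridge University Press, Cambridge, 2006.

\end{thebibliography}

\end{document}
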